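\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=22cm,textwidth=16cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\B{\{0,1\}}
\def\Fix{\mathrm{Fix}}
\def\fix{\mathrm{fix}}
\def\Mis{\mathrm{Mis}}
\def\mis{\mathrm{mis}}
\def\s{\sigma}

\title{Fixed points in conjunctive networks and\\ maximal independent sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aracena, Richard and Salinas proved that a conjunctive Boolean network on a graph $G$ has at most $(3/2)^{m(G)}\mis(G)$ fixed points, where $\mis(G)$ counts the maximal independent sets of $G$ and $m(G)$ is a matching parameter that vanishes when $G$ has no induced $C_4$. We give a short, self-contained proof of this bound, in the sharpest form they obtained. It consists of two elementary lemmas and one induction on sets of fixed points, and it never modifies the network.
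\end{abstract}

\section{Introduction}

A {\em Boolean network} on a finite set $V$ is a map
\[
f:\B^V\to\B^V,\qquad x\mapsto (f_v(x))_{v\in V}.
\]
Such maps have served as models of gene regulation since the work of Kauffman and Thomas \cite{K69,T73}, with fixed points standing for the steady states of a cell. One would like to bound the number of fixed points using only the {\em interaction graph}, whose arcs are the pairs $(u,v)$ such that $f_v$ depends on $x_u$; see \cite{A08} for a general bound of this kind.

\paragraph{Conjunctive networks}
A network is {\em conjunctive} when each $f_v$ is a conjunction of literals. It is then described by its interaction graph $G$ and a sign $\s(u,v)$ on each arc, which tells whether $x_u$ enters $f_v$ as a positive or a negative literal. We write $\fix(G_\s)$ for its number of fixed points. In this note $G$ is always symmetric and loop-less, and is simply called a {\em graph}. The two arcs that form an edge may have different signs.

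Maximal independent sets have long been used to count these fixed points \cite{ADG04,ARS14}. If all signs are negative, the fixed points are the characteristic vectors of the maximal independent sets of $G$, whose number is denoted $\mis(G)$. Other signs can do better. The cycle $C_4$ has two maximal independent sets, but making the two arcs of one edge positive, and the others negative, gives three fixed points.

\paragraph{Results}
The main theorem of Aracena, Richard and Salinas \cite{ARS17} says that any such gain is due to induced copies of $C_4$. Let $m(G)$ be the largest size of a matching $M$ of $G$ with the following property: each $e\in M$ is the only edge of $M$ in some induced $C_4$ of $G$.

\begin{theorem}[\cite{ARS17}]\label{thm:main}
Every graph $G$ satisfies
\[
\mis(G)\leq \max_\s\fix(G_\s)\leq\left(\frac32\right)^{m(G)}\mis(G).
\]
In particular, $\max_\s\fix(G_\s)=\mis(G)$ if $G$ has no induced $C_4$.
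\end{theorem}

Disjoint unions of copies of $C_4$ attain the upper bound. Our contribution is a simpler proof of this bound.

The proof in \cite{ARS17}, the only earlier one we know of, transforms the signs in three stages. They are made symmetric, the positive edges are then reduced to a matching, and these edges are finally made negative one at a time. Each step compares the fixed points of two different networks, which calls for a series of decomposition results. The whole argument takes eleven lemmas.

We keep the network fixed and bound the size of an {\em arbitrary set} $F$ of fixed points, in terms of the subgraph induced by the vertices that are not constant on $F$. If this subgraph has an edge with two positive arcs, we split $F$ according to the common value of its ends, and add up the two bounds by an inequality on unsigned graphs (Lemma~\ref{lem:edge}). If it has no such edge, the members of $F$ restrict to distinct maximal independent sets of the subgraph (Lemma~\ref{lem:base}). Asymmetric signs and large positive components need no preliminary reduction, and no decomposition theory is needed.

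Several ingredients come from \cite{ARS17}, to which the numbers in this paragraph refer. Fixed points are split along a positive component in Lemma~8. The proof of Lemma~4 observes that the head of a positive arc is always $0$ if the reverse arc is negative. Our numbering of a matching mirrors the elimination of positive edges in the proof of Theorem~5. Our unsigned inequality amounts to Lemma~3 for a network with a single positive edge, and the count giving the constant $3/2$ is the one that ends the proof of Lemma~11. What is new is the induction on sets of fixed points, which shows that this one-edge case is enough, and a direct proof of that case without case analysis.

\paragraph{Graph theoretical formulation}
Theorem~\ref{thm:main} has a consequence that does not mention networks.

\begin{corollary}[\cite{ARS17}]\label{cor}
If $H$ arises from a graph $G$ by edge contractions, then
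\[
\mis(H)\leq\left(\frac32\right)^{m(G)}\mis(G).
\]
\end{corollary}

We include its short derivation. The other results of \cite{ARS17}, namely two hardness theorems and an exact expression of $\max_\s\fix(G_\s)$ through contractions, are not treated here.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes the notation and gives the lower bound. The upper bound is proved in Section~\ref{sec:main}, and Corollary~\ref{cor} in Section~\ref{sec:cor}. No external result is used.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph on $V$. An {\em edge} $uv$ consists of the arcs $(u,v)$ and $(v,u)$. We write $N_G(v)$ for the set of neighbors of $v$. For $U\subseteq V$, we put $N_G(U)=\bigcup_{v\in U}N_G(v)$, and we write $G[U]$ and $G-U$ for the subgraphs induced by $U$ and $V-U$. Note that $N_G(\{a,b\})$ contains $a$ and $b$ when $ab$ is an edge. The family of maximal independent sets of $G$ is $\Mis(G)$. The graph without vertices has one such set, the empty set.

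Given signs $\s(u,v)\in\{+,-\}$ on the arcs of $G$, the conjunctive network on $G_\s$ is defined by
\[
f_v(x)=\prod_{\substack{u\in N_G(v)\\ \s(u,v)=+}}x_u\prod_{\substack{u\in N_G(v)\\ \s(u,v)=-}}(1-x_u),
\]
and $\Fix(G_\s)$ is its set of fixed points. A true conjunction determines all its variables. Hence, for $x\in\Fix(G_\s)$ and $u\in N_G(v)$,
\begin{equation}\label{eq:force}
x_v=1\quad\Longrightarrow\quad
x_u=\begin{cases}1&\text{if }\s(u,v)=+,\\ 0&\text{if }\s(u,v)=-.\end{cases}
\end{equation}
We call an edge {\em positive} if {\em both} its arcs are positive. By \eqref{eq:force}, the two ends of a positive edge have the same value in every fixed point.

We need two standard facts. The first gives the lower bound in Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:neg}
If all the arcs of $G_\s$ are negative, then $\Fix(G_\s)$ consists of the characteristic vectors of the members of $\Mis(G)$.
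\end{proposition}

\begin{proof}
For a set $S\subseteq V$, both conditions say that a vertex belongs to $S$ exactly when it has no neighbor in $S$.
\end{proof}

\begin{proposition}\label{pro:ext}
If $I\in\Mis(G[U])$, then every independent set of $G$ that contains $I$ meets $U$ exactly in $I$. Consequently $\mis(G[U])\leq\mis(G)$.
\end{proposition}

\begin{proof}
The first assertion is the maximality of $I$. It shows that distinct members of $\Mis(G[U])$ extend to distinct members of $\Mis(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Following \cite{ARS17}, let $m'(G)$ be the largest size of a matching in which each edge lies in an induced $C_4$ of $G$ that is {\em vertex-disjoint} from the other edges of the matching. Such a matching also qualifies for $m(G)$, so $m'(G)\leq m(G)$. It is therefore enough to prove the following sharper bound, which is Theorem~5 of \cite{ARS17}.

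\begin{theorem}\label{thm:upper}
For every graph $G$ and every choice of signs $\s$,
\[
\fix(G_\s)\leq\left(\frac32\right)^{m'(G)}\mis(G).
\]
\end{theorem}

For $F\subseteq\Fix(G_\s)$, let $G_F$ be the subgraph of $G$ induced by the vertices $v$ such that $x_v$ takes both values as $x$ ranges over $F$. The next two lemmas, proved in Sections~\ref{sec:base} and~\ref{sec:edge}, provide the base and the step of the induction.

\begin{lemma}\label{lem:base}
If $F\subseteq\Fix(G_\s)$ and $G_F$ contains no positive edge, then $|F|\leq\mis(G_F)$.
\end{lemma}

\begin{lemma}\label{lem:edge}
For every edge $ab$ of a graph $G$,
\[
\mis(G-\{a,b\})+\mis(G-N_G(\{a,b\}))\leq c\cdot\mis(G),
\]
where $c=3/2$ if $ab$ lies in an induced $C_4$ of $G$, and $c=1$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, assuming Lemmas~\ref{lem:base} and~\ref{lem:edge}]
Put $m=m'(G)$, and take an inclusion-maximal matching of positive edges. Its edges can be numbered $e_1,\dots,e_k$ so that
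\begin{equation}\label{eq:order}
\text{for $i>m$, every induced $C_4$ containing $e_i$ has a vertex in one of $e_1,\dots,e_{i-1}$.}
\end{equation}
Indeed, choose $e_k,e_{k-1},\dots$ in this order. As long as more than $m$ edges are unnumbered, the definition of $m'(G)$ shows that one of them lies in no induced $C_4$ vertex-disjoint from the other unnumbered edges, and we choose it next. The remaining edges are numbered arbitrarily.

For $F\subseteq\Fix(G_\s)$, let $t(F)$ be the number of edges $e_i$ with $i\leq m$ that belong to $G_F$. We prove by induction on $|F|$ that
\begin{equation}\label{eq:ind}
|F|\leq (3/2)^{t(F)}\,\mis(G_F).
\end{equation}
The theorem follows by taking $F=\Fix(G_\s)$, since $t(F)\leq m$ and $\mis(G_F)\leq\mis(G)$.

Let $H=G_F$. The ends of a positive edge agree in every fixed point, so each $e_i$ is either an edge of $H$ or vertex-disjoint from $H$. If no $e_i$ is an edge of $H$, then $H$ has no positive edge, by the maximality of the matching, and Lemma~\ref{lem:base} gives \eqref{eq:ind}.

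Otherwise, let $i$ be the least index such that $e_i=ab$ is an edge of $H$, and partition $F$ into
\[
F_0=\{x\in F\mid x_a=x_b=0\},\qquad F_1=\{x\in F\mid x_a=x_b=1\}.
\]
Both sets are smaller than $F$, since $x_a$ is not constant on $F$. The graph $G_{F_0}$ is an induced subgraph of $H-\{a,b\}$. By \eqref{eq:force}, the graph $G_{F_1}$ is an induced subgraph of $H-N_H(\{a,b\})$. Put $s=\max(t(F_0),t(F_1))$, so that $s\leq t(F)$. The induction hypothesis, Proposition~\ref{pro:ext} and Lemma~\ref{lem:edge} give
\[
|F|\leq(3/2)^s\Big(\mis(H-\{a,b\})+\mis(H-N_H(\{a,b\}))\Big)\leq(3/2)^s\,c\cdot\mis(H),
\]
where $c\leq 3/2$ is the constant of Lemma~\ref{lem:edge} for the edge $ab$ of $H$. If $i\leq m$, then $s\leq t(F)-1$, because $e_i$ belongs to neither $G_{F_0}$ nor $G_{F_1}$. If $i>m$, then $c=1$ by \eqref{eq:order}, because $H$ is vertex-disjoint from $e_1,\dots,e_{i-1}$. In both cases \eqref{eq:ind} follows.
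\end{proof}

\begin{remark}
If $G$ has no induced $C_4$, the matching is not needed: splitting along any positive edge of $G_F$ proves $|F|\leq\mis(G_F)$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:base} (no positive edge)}\label{sec:base}

Let $U$ be the vertex set of $G_F$, let $v\in U$, and let $u$ be a neighbor of $v$ in $G$. Choose $y\in F$ with $y_v=1$. If $u\notin U$, then the literal of $u$ in $f_v$ is true at $y$, and hence on all of $F$. If $u\in U$, then $\s(u,v)=-$. Otherwise \eqref{eq:force} would give $y_u=1$, then \eqref{eq:force} applied at $u$ would give $\s(v,u)=+$, and $uv$ would be a positive edge of $G_F$. Therefore
\[
x_v=f_v(x)=\prod_{u\in N_G(v)\cap U}(1-x_u)\qquad\text{for all $x\in F$ and $v\in U$.}
\]
By Proposition~\ref{pro:neg}, the restriction to $U$ of each $x\in F$ is the characteristic vector of a maximal independent set of $G_F$. These restrictions are distinct, since the members of $F$ agree outside $U$.\qed

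\subsection{Proof of Lemma~\ref{lem:edge} (splitting along an edge)}\label{sec:edge}

Put $G_0=G-\{a,b\}$ and $G_1=G-N_G(\{a,b\})$. For each independent set $I$ of $G$, fix a set $I^*\in\Mis(G)$ containing $I$. By Proposition~\ref{pro:ext}, the family
\[
\mathcal A=\{I^*\mid I\in\Mis(G_0)\}
\]
has $\mis(G_0)$ members. For $T\in\Mis(G_1)$, put
\[
T_a=(T\cup\{a\})^*,\qquad T_b=(T\cup\{b\})^*.
\]
These two sets differ, because $ab$ is an edge, and by Proposition~\ref{pro:ext} both meet $V(G_1)$ exactly in $T$. As $T$ varies, we thus obtain $2\,\mis(G_1)$ distinct members of $\Mis(G)$. Adding $\mis(G_1)\leq\mis(G)/2$ to $\mis(G_0)\leq\mis(G)$ gives the inequality with $c=3/2$.

Now assume that $ab$ lies in no induced $C_4$. It is enough to show that, for each $T$, at least one of $T_a,T_b$ is outside $\mathcal A$, since then $\mis(G)\geq|\mathcal A|+\mis(G_1)$.

Suppose instead that $T_a=I^*$ and $T_b=J^*$ with $I,J\in\Mis(G_0)$. Then $I\neq J$, so $I\cup J$ is not independent, and $G_0$ has an edge $uv$ with $u\in I\subseteq T_a$ and $v\in J\subseteq T_b$. The vertex $u$ is not in $T$, since $T\cup\{v\}\subseteq T_b$ is independent. As $T_a\cap V(G_1)=T$, it follows that $u$ is adjacent to $a$ or to $b$. But $u$ and $a$ both lie in $T_a$, so $u$ is adjacent to $b$ and not to $a$. Symmetrically, $v$ is adjacent to $a$ and not to $b$. Thus $a,b,u,v$ form an induced $C_4$, a contradiction.\qed

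\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

We choose the signs as in \cite[Section~4]{ARS17}. The vertices of $H$ are the parts of a partition of $V$ into connected sets, two parts being adjacent when $G$ has an edge between them. Let $\s$ be positive on the arcs inside a part and negative on all other arcs. Given $I\in\Mis(H)$, let $x$ be the characteristic vector of the union of the parts in $I$.

If $x_v=1$, then $f_v(x)=1$ because $I$ is independent. If $x_v=0$ and the part of $v$ has at least two vertices, then $v$ receives a positive arc from a vertex of value $0$, so $f_v(x)=0$. If $x_v=0$ and the part of $v$ is $\{v\}$, then by the maximality of $I$ the vertex $v$ receives a negative arc from a vertex of value $1$, so again $f_v(x)=0$. Hence $I\mapsto x$ is an injection from $\Mis(H)$ to $\Fix(G_\s)$, and Theorem~\ref{thm:main} applies.\qed

\end{document}
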